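\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hr}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\lam}{\lambda}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\fr}{f_\rho}
\newcommand{\hm}{\hat\mu}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hP}{\widehat P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Simultaneous adaptation in supervised learning]{Simultaneous adaptation in supervised learning:\\ oracle inequalities and the price of adaptation}
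\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In kernel regression with random design we look for one data-driven estimator that is optimal in the prediction norm, the reproducing kernel Hilbert space norm, and all norms in between. For general spectral regularization we give a Lepski\u\i-type parameter choice whose error bound has no logarithmic prefactor and requires only $p>2$ moments of the noise. We show that no parameter choice satisfies an oracle inequality in all these norms for every individual target, and we construct a spectral thresholding estimator that does. The price of adaptation is additive: it is the logarithm of the number of dyadic bands occupied by the spectrum. Lower bounds, valid for every spectrum, show that this term is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $(x_i,y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ with
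\[
Y=\fr(X)+\eps,\qquad \E[\eps\mid X]=0,
\]
where the law $\rho_X$ of $X$ is unknown. We estimate $\fr$ by an element of a reproducing kernel Hilbert space $\Hr$. The error may be measured in $L^2(\rho_X)$, as in prediction, or in $\Hr$, as in inverse regression. If $B$ is the covariance operator of the kernel, these are the ends $s=\frac12$ and $s=0$ of the scale $\|g\|_s=\|B^sg\|_\Hr$. The usual spectral estimators $f^\lam$ depend on a regularization parameter $\lam$, and one would like a single data-driven choice to serve the whole scale.

Rates for a priori choices of $\lam$ are well understood \cite{CD,BM,FS}; see \cite{GS} for general source conditions and \cite{MMMG} for heavy-tailed noise. Among data-driven rules, hold-out \cite{CY} and the discrepancy principle \cite{CW} address prediction. Lepski\u\i's principle \cite{Lep} was brought to this setting in \cite{DPR,LMP}. Blanchard, Math\'e and M\"ucke \cite[Thm.~4.1]{BMM} gave a version that is adaptive for all $s\in[0,\frac12]$ at once. They proved that, with probability $1-\eta$,
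\begin{equation}\label{eq:bmm}
\|f^{\hat\lam}-\fr\|_s\lesssim\Big(\log\frac{\log n}{\eta}\Big)^3\min_\lam\lam^s\Big(\phi(\lam)+\frac{\sigma\sqrt{\NN(\lam)\vee1}+M}{\sqrt{n\lam}}+\frac{c_\phi}{\sqrt n}\Big).
\end{equation}
Here $\NN$ is the effective dimension, the noise satisfies a Bernstein condition with known $(\sigma,M)$, and $\fr$ satisfies a source condition whose index function $\phi$ is a product of a Lipschitz and a sublinear function.

The factor in $\log\log n$ has since been removed in special cases. Lin \cite{Lin} treats Tikhonov regularization in both end norms, with a factor $\log^4(8/\eta)$, and asks for an extension to general spectral methods. Liu, Lei, Chang and Lin \cite{LLCL} treat gradient descent. Nguyen and M\"ucke \cite{NM} treat a class of monotone filters in the prediction norm, with a factor $\log^4(1/\eta)$. These three results are rates over H\"older source classes, with the variance measured by $\NN$. For $s<\frac12$ this measure can have the wrong order, for instance when the eigenvalues decay geometrically.

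Our contributions are as follows.
\begin{enumerate}
\item For every regularization scheme considered in \cite{BMM}, we give a parameter choice whose bound has no logarithmic prefactor (Theorem~\ref{th:A}). The term $\log(1/\eta)$ is added to the dimension, and $\NN$ is replaced by a smaller dimension adapted to the norm. The noise needs only $p>2$ moments, and the rule does not use $M$.
\item One would most like an oracle inequality, in which the bias of the individual target in each norm replaces the source condition. This is impossible for every choice of $\lam$ (Proposition~\ref{prop:no}). We prove that an estimator which selects spectral bands achieves it, for every bounded target, whether in $\Hr$ or not (Theorem~\ref{th:B}).
\item For every spectrum, this estimator attains the minimax rate up to one explicit additive term (Corollary~\ref{cor:minimax}), and that term cannot be removed (Theorem~\ref{th:lower}). It is negligible in prediction and for polynomial decay. For geometric decay, H\"older smoothness $r$ and $s<\frac12$, the optimal adaptive rate is $(n^{-1}\log\log n)^{(r+s)/(2r+1)}$. In this case \eqref{eq:bmm} gives $(n^{-1}\log n)^{(r+s)/(2r+1)}(\log\log n)^3$.
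\end{enumerate}

Norms that vary with $\lam$ come from \cite{BMM}. Band selection is related to blockwise and running-block thresholding in sequence models with a known operator \cite{CT,CGLT}, and its thresholds are calibrated in the spirit of multiscale tests \cite{DS}. A loss under adaptation for exponentially ill-posed sequence models was found by Tsybakov \cite{T00}.

Section~\ref{sec:frame} fixes the notation. Section~\ref{sec:det} isolates two deterministic selection principles, which Section~\ref{sec:main} applies to learning. Section~\ref{sec:lower} contains the lower bounds. The probabilistic estimates are proved in the appendices. Throughout, $C$ denotes a numerical constant that may change from line to line.

\section{Mathematical framework}\label{sec:frame}

\subsection{Operators}
Let $\Hr$ be separable, with norm $\|\cdot\|$ and a measurable kernel $K$ such that $K(x,x)\le\kappa^2$. Write $K_x=K(x,\cdot)$. Let $T:\Hr\to L^2=L^2(\rho_X)$ be the inclusion, $B=T^*T$ and $\bar B=TT^*$. Since $K_X\perp\ker B$ almost surely, we may assume that $B$ is injective. Its eigenvalues are $\mu_1\ge\mu_2\ge\cdots$, with orthonormal eigenvectors $e_j$. Finite lists of eigenvalues are padded with zeros.

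Let $P_{>\lam}$ be the orthogonal projection of $L^2$ onto the span of the $e_j$ with $\mu_j>\lam$, and let $P_{\le\lam}=I-P_{>\lam}$. On $\Hr$ these are the spectral projections of $B$. For $s\in[0,\frac12]$ and $g\in L^2$ put $\|g\|_s=\|\bar B^{s-1/2}g\|_{L^2}\in[0,\infty]$. This equals $\|B^sg\|$ for $g\in\Hr$.

We assume that $\fr$ is bounded, and define
\[
\Gamma(\lam)=\kappa\sqrt\lam\,\|(\bar B+\lam)^{-1}\fr\|_{L^2}.
\]
This quantity will measure the noise created by the random design. The function $\Gamma(\lam)^2/\lam$ is nonincreasing. If $\fr\in\Hr$, then $\Gamma(\lam)\le\kappa\|\fr\|$, and $\Gamma(\lam)\to0$ as $\lam\to0$.

Equip $\mathbb R^n$ with $\langle u,v\rangle_n=n^{-1}\sum_lu(l)v(l)$. Let $T_\x g=(g(x_l))_{l\le n}$ and $B_\x=T_\x^*T_\x$. The operator $B_\x$ has eigenvalues $\hm_1\ge\hm_2\ge\cdots$ and spectral projections $\hP_{\le\lam}$. For $\hm_j>0$ choose orthonormal $\hat e_j\in\Hr$ and $v_j\in\mathbb R^n$ with $T_\x\hat e_j=\sqrt{\hm_j}\,v_j$ and $T_\x^*v_j=\sqrt{\hm_j}\,\hat e_j$. The coordinates of the data and of the noise are
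\[
Z_j=\langle\y,v_j\rangle_n,\qquad \xi_j=\langle(\eps_l)_{l\le n},v_j\rangle_n .
\]

\subsection{Regularization}
For $0<\lam\le\kappa^2$ let $f^\lam=g_\lam(B_\x)T_\x^*\y$ and $r_\lam(t)=1-tg_\lam(t)$. We assume that, for $t\in[0,\kappa^2]$,
\begin{equation}\label{eq:filter}
|g_\lam(t)|\le\frac{\gamma}{t\vee\lam},\qquad |r_\lam(t)|\le\gamma\,\frac{\psi(\lam)}{\psi(t\vee\lam)},
\end{equation}
where $\chi(t)=\psi(t)/\sqrt t$ is positive and nondecreasing. These are the conditions of \cite{BMM}, with qualification $\psi$. They cover Tikhonov regularization, gradient descent and spectral cut-off. For $\fr\in\Hr$ put
\[
\bar r_\lam(t)=\frac{\chi(\lam)}{\chi(t\vee\lam)},\qquad \A(\lam)=\|\bar r_\lam(B/8)\fr\|,\qquad \A_\x(\lam)=\|\bar r_\lam(B_\x)\fr\| .
\]
Both $\A$ and $\A_\x$ are nondecreasing.

An \emph{index function} is a nondecreasing function $\phi$ on $[0,\infty)$ that vanishes exactly at $0$. It defines the source class $\Omega_\phi=\{\phi(B)h:\|h\|\le1\}$. We call $\phi$ \emph{$D$-doubling} if $\phi(2t)\le D\phi(t)$ for all $t$.

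\subsection{Effective dimensions and occupied bands}
Define
\[
\NN_s(\lam)=\lam^{1-2s}\sum_j\frac{\mu_j}{(\mu_j+\lam)^{2-2s}}\le\NN_{1/2}(\lam)=\NN(\lam).
\]
Call the numbers $\kappa^22^k$, $k\in\mathbb Z$, \emph{dyadic}. A \emph{band} is an interval $(\nu,2\nu]$ with $\nu$ dyadic. Let $J(\lam)$ be the number of bands that contain an eigenvalue $\mu_j>\lam$, and define $J_\x(\lam)$ in the same way from the $\hm_j$. Fix $\eta\in(0,1)$ and set
\[
L_b=\log\frac{16(b+1)^2}{\eta},\qquad L(\lam)=L_{J(\lam)}.
\]
We have $L_{b+1}\le2L_b$. Since $J(\lam)\le2\NN(\lam)$,
\begin{equation}\label{eq:absorb}
\NN_s(\lam)+L(\lam)\le C\big(\NN(\lam)+\log(2/\eta)\big).
\end{equation}
Finally, fix an integer $m\ge0$ and let
\[
\Lambda=\{\kappa^22^{-k}:0\le k\le m\},\qquad\lm=\kappa^22^{-m},\qquad \ell=n\lm/\kappa^2 .
\]

\section{Generalized Lepski\u\i{} principles}\label{sec:det}

Both results of this section are deterministic.

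\subsection{Balancing in a scale of norms}
For $s\in[0,\frac12]$ and $\lam\in\Lambda$, let $\|\cdot\|_{s,\lam}$ be norms that are nondecreasing in $\lam$. Let $S_s(\lam)\ge0$ be nonincreasing in $\lam$. Assume that, whenever the arguments lie in $\Lambda$ and $\lam'\le\lam$,
\begin{equation}\label{eq:S}
\lam^sS_0(\lam)\le S_s(\lam),\qquad S_s(\lam)\le2S_s(2\lam),\qquad S_s(\lam')\le2S_s(\lam)+2\lam^sS_0(\lam').
\end{equation}
Given elements $f^\lam$ and a constant $C_0$, define
\begin{equation}\label{eq:rule}
\hat\lam=\max\big\{\lam\in\Lambda:\ \|f^\lam-f^{\lam'}\|_{s,\lam'}\le2C_0S_s(\lam')\ \text{ for all }s\text{ and all }\lam'\in\Lambda,\ \lam'\le\lam\big\}.
\end{equation}

\begin{theo}\label{th:balance}
Suppose that $\|f^\lam-f\|_{s,\lam}\le C_0\max\{S_s(\lam),\lam^sA(\lam)\}$ for all $s$ and $\lam\in\Lambda$, where $A\ge0$ is nondecreasing. Then, for all $s$,
\[
\|f^{\hat\lam}-f\|_{s,\lm}\le12\,C_0\min_{\lam\in\Lambda}\big(\lam^sA(\lam)+S_s(\lam)\big).
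\]
\end{theo}

\begin{proof}
Let $\lam_*$ be the largest $\lam\in\Lambda$ with $A(\lam)\le S_0(\lam)$, or $\lm$ if there is none. Thus we balance in the strongest norm. If $\lam_*>\lm$, then every $\lam'\le\lam_*$ satisfies $\lam'^sA(\lam')\le\lam'^sS_0(\lam')\le S_s(\lam')$. Hence
\[
\|f^{\lam_*}-f^{\lam'}\|_{s,\lam'}\le C_0S_s(\lam_*)+C_0S_s(\lam')\le2C_0S_s(\lam').
\]
So $\hat\lam\ge\lam_*$ in all cases, and \eqref{eq:rule} gives
\[
\|f^{\hat\lam}-f\|_{s,\lam_*}\le3C_0\max\{S_s(\lam_*),\lam_*^sA(\lam_*)\}.
\]
Fix $\lam\in\Lambda$. The second entry of the maximum can exceed the first only if $\lam_*=\lm$, and then it is at most $\lam^sA(\lam)$. The first entry is at most $S_s(\lam)$ if $\lam\le\lam_*$. If $\lam\ge2\lam_*$, then $S_0(2\lam_*)<A(2\lam_*)\le A(\lam)$, and \eqref{eq:S} yields
\[
S_s(\lam_*)\le2S_s(2\lam_*)\le4S_s(\lam)+4\lam^sA(\lam).\qedhere
\]
\end{proof}

\subsection{Selecting blocks}
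Let $Z^a=\theta^a+\xi^a\in\mathbb R^{d_a}$ for $a=1,\dots,q$, and let $\epsilon>0$. Put $\tau(a,b)=\epsilon^2(d_a+\dots+d_b+L_b)$. We keep a block if a significant run of blocks starts at it:
\begin{equation}\label{eq:keep}
\K=\Big\{a:\ \sum_{c=a}^b|Z^c|^2>4\tau(a,b)\ \text{ for some }b\ge a\Big\},\qquad\hat\theta^a=Z^a\,\mathbf 1_{\{a\in\K\}} .
\end{equation}

\begin{theo}\label{th:block}
Suppose that $\sum_{c=a}^b|\xi^c|^2\le\tau(a,b)$ for all $a\le b$. Let $0=w_0\le w_1\le\dots\le w_q$ and $0\le b\le q$, and put $W=\epsilon^2(\sum_{a\le b}w_ad_a+w_bL_b)$. Then
\[
\sum_{a\le b}w_a|\xi^a|^2\le W,\qquad\sum_{a\le q}w_a|\hat\theta^a-\theta^a|^2\le10\Big(W+\sum_{a>b}w_a|\theta^a|^2\Big).
\]
\end{theo}

The rule does not depend on the weights, so it is an oracle for all nondecreasing weights at once.

\begin{proof}
We claim that
\begin{equation}\label{eq:two}
\sum_{c\le a\le b,\ a\notin\K}|Z^a|^2\le4\tau(c,b)\quad(c\le b),\qquad\sum_{a\ge c,\ a\in\K}|Z^a|^2\le4\sum_{a\ge c}|\theta^a|^2\quad(c\le q).
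\end{equation}
For the first bound, apply the definition of $\K$ to the smallest $a\in[c,b]$ outside $\K$.

For the second we use a rising-sun covering. Take the smallest $a\ge c$ in $\K$ and a significant run $[a,b']$. Repeat with the smallest element of $\K$ beyond $b'$, and so on. The resulting runs are disjoint and cover $\K\cap[c,q]$. On each run the Euclidean norm of $\xi$ is less than half that of $Z$. Hence the norm of $Z$ is at most twice that of $\theta$ there, which proves the claim.

Multiply the hypothesis on $[c,b]$, and the first bound in \eqref{eq:two}, by $w_c-w_{c-1}$, and sum over $c\le b$. This gives
\[
\sum_{a\le b}w_a|\xi^a|^2\le W,\qquad\sum_{a\le b,\ a\notin\K}w_a|Z^a|^2\le4W .
\]
The same summation, applied to the second bound with the nondecreasing weights $w_a\mathbf 1_{\{a>b\}}$, gives $\sum_{a>b}w_a|\hat\theta^a|^2\le4\sum_{a>b}w_a|\theta^a|^2$. To conclude, use $\hat\theta^a-\theta^a=\xi^a-Z^a\mathbf 1_{\{a\notin\K\}}$ for $a\le b$, and $|\hat\theta^a-\theta^a|^2\le2|\hat\theta^a|^2+2|\theta^a|^2$ for $a>b$.
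\end{proof}

\section{Bounds in the supervised learning setting}\label{sec:main}

\begin{assumption}\label{as:noise}
There are $p>2$ and $\sigma,M>0$ such that, almost surely, $\E[\eps^2\mid X]\le\sigma^2$ and $\E[|\eps|^p\mid X]\le\sigma^2M^{p-2}$.
\end{assumption}

\begin{assumption}\label{as:grid}
The grid satisfies
\[
\ell\ge80\log(2n/\eta),\qquad\ell\ge c_p\,(M/\sigma)^2L_m^2\,(L_m^2/\eta)^{2/(p-2)} .
\]
The constant $c_p$ is given in Appendix~\ref{app:B}. It depends only on $p$ and is bounded for $p\ge3$.
\end{assumption}

The first condition implies $L_m\le\ell$. By \emph{default}, we take the largest $m$ that satisfies it. Then $L_m=O(\log\log n)$ for fixed $\eta$, so the second condition holds for all large $n$, without knowledge of $p$ or $M$. Under the conditional Bernstein condition with parameters $(\sigma,M_0)$, we may take $p=2+\lceil L_m\rceil$ and $M=pM_0$. The second condition then follows from $\ell\ge C(M_0/\sigma)^2L_m^4$.

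Both procedures use a noise level $\hs>0$. It may be a known bound for $\sigma$ or any statistic of the sample.

\begin{defi}[Parameter choice]
Let $\hat\lam$ be given by \eqref{eq:rule} with $C_0=32\gamma$, $\|g\|_{s,\lam}=\|(B_\x+\lam)^sg\|$ and
\[
S_s(\lam)^2=\frac{\hs^2}{n}\Big(\sum_j\frac{\hm_j}{(\hm_j+\lam)^{2-2s}}+\lam^{2s-1}L_{J_\x(\lam)}\Big).
\]
\end{defi}

\begin{defi}[Band selection]
Let $(\nu_a,2\nu_a]$, $a=1,\dots,q$, be the bands above $\lm$ that contain some $\hm_j$, in decreasing order. Let $I_a$ be the set of indices in the $a$-th band, $d_a=|I_a|$ and $Z^a=(Z_j)_{j\in I_a}$. With $\K$ as in \eqref{eq:keep} and $\epsilon^2=40\hs^2/n$, put
\[
\tilde f=\sum_{a\in\K}\sum_{j\in I_a}\hm_j^{-1/2}Z_j\,\hat e_j .
\]
\end{defi}

\begin{rem}
Both estimators are computed from one eigendecomposition of the Gram matrix. Suppose that the conditional variance is constant, equal to $\sigma^2$, and that $\fr\in\Hr$. Then one can take $\hs^2=4(\|\y\|_n^2-\sum_{\hm_j>\lm}Z_j^2)$. Indeed,
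\[
\big|\hs/2-\|(\eps_l)_l\|_n\big|\le\sqrt{\lm}\,\|\fr\|+\Big(\sum_{\hm_j>\lm}\xi_j^2\Big)^{1/2}.
\]
The last sum has at most $n/\ell$ terms, so its mean is at most $\sigma^2/\ell$. With the default grid, $\hs\to2\sigma$ in probability. In this case no noise parameter needs to be known.
\end{rem}

Our main results are the next two theorems. They hold on the same event.

\begin{theo}\label{th:A}
Let Assumptions~\ref{as:noise} and~\ref{as:grid} hold, and let $\fr\in\Hr$. With probability at least $1-\eta$, if $\hs\ge\sigma$, then for all $s\in[0,\frac12]$,
\[
\|f^{\hat\lam}-\fr\|_s\le C\gamma\inf_{\lm\le\lam\le\kappa^2}\lam^s\bigg(\A(\lam)+\sqrt{\frac{\hs^2\NN_s(\lam)+(\hs^2+\Gamma(\lam)^2)L(\lam)}{n\lam}}\,\bigg).
\]
\end{theo}

For the second theorem, put
\[
\Delta=\|P_{\le\lm}\fr\|_{L^\infty},\qquad R_s=\kappa^{-2}\lm^{2s}\Delta^2\,\mathbf 1_{\{\Delta>\hs\}} .
\]
If $\fr\in\Hr$, then $\Delta\le\kappa\|P_{\le\lm}\fr\|$, so $R_s$ vanishes once $\lm$ is small enough.

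\begin{theo}\label{th:B}
Let Assumptions~\ref{as:noise} and~\ref{as:grid} hold, and let $\fr$ be any bounded function. With probability at least $1-\eta$, if $\hs\ge\sigma$, then for all $s\in[0,\frac12]$,
\[
\|\tilde f-\fr\|_s^2\le C\inf_{\lam\ge\lm}\bigg(\|P_{\le24\lam}\fr\|_s^2+\frac{\hs^2}{n}\sum_{\mu_j>\lam}\mu_j^{2s-1}+\frac{\hs^2+\Gamma(\lam)^2}{n}\,\lam^{2s-1}L(\lam)\bigg)+CR_s .
\]
\end{theo}

The first two terms are the squared bias and the variance of a projection estimator that knows the eigenfunctions of $B$, up to the factor $24$ in the cut-off. The best $\lam$ may differ from one norm to another, although the estimator is the same.

\subsection{Rates}
The first corollary is the direct counterpart of \eqref{eq:bmm}.

\begin{cor}\label{cor:source}
Let $\fr\in\Omega_\phi$, where $\phi$ is $D$-doubling and $\chi/\phi$ is nondecreasing. Put $\bar\sigma=\hs\vee\kappa\|\fr\|$. Under the conditions of Theorem~\ref{th:A}, and on its event,
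\[
\|f^{\hat\lam}-\fr\|_s\le C\gamma D^3\inf_{\lm\le\lam\le\kappa^2}\lam^s\bigg(\phi(\lam)+\bar\sigma\sqrt{\frac{\NN(\lam)+\log(2/\eta)}{n\lam}}\,\bigg).
\]
For an arbitrary index function $\phi$, the estimator $\tilde f$ satisfies the same bound without the factor $\gamma D^3$, the infimum being over $\lam\ge24\lm$.
\end{cor}

\begin{proof}
We have $\bar r_\lam(t/8)\phi(t)\le D^3\bar r_\lam(t/8)\phi(t/8)\le D^3\phi(\lam)$, so $\A(\lam)\le D^3\phi(\lam)$. Now use \eqref{eq:absorb}. For $\tilde f$, apply Theorem~\ref{th:B} at $\lam/24$, together with \eqref{eq:absorb} and the bounds
\[
\sum_{\mu_j>t}\mu_j^{2s-1}\le2t^{2s-1}\NN(t),\qquad\NN(\lam/24)\le24\NN(\lam),\qquad R_s\le\lm^{2s}\phi(\lm)^2 .\qedhere
\]
\end{proof}

For example, let $\NN(\lam)=O(\lam^{-\beta})$ with $0<\beta\le1$, let $\phi(t)=t^r$ with $r>0$, and let $\hs\asymp\sigma$. The error is then of order at most
\[
n^{-\frac{r+s}{2r+1+\beta}}+\Big(\frac{\log(2/\eta)}{n}\Big)^{\frac{r+s}{2r+1}},
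\]
provided that the balancing value of $\lam$ is in the admissible range. With the default grid and fixed $\eta$, this holds for large $n$.

The estimator $\tilde f$ also attains $n^{-(r+s)/(2r+1+\beta)}$ for bounded targets $\fr=\bar B^{r+1/2}h$ with $\|h\|_{L^2}\le1$, $-\beta/2<r\le0$ and $s>-r$. In this case $\Gamma(\lam)\le\kappa\lam^r$ and $\Delta\le\|\fr\|_{L^\infty}+\kappa\lm^r$. Since $L(\lam)\le\ell$, the corresponding terms in Theorem~\ref{th:B} are $O(\lam^{2(r+s)})$.

We now turn to arbitrary spectra. For indices $k$ with $\mu_k>0$, define
\[
\mathsf b_k=\mu_k^{2s}\phi(\mu_k)^2,\qquad\mathsf v_k=\frac{\sigma^2}{n}\Big(\sum_{j\le k}\mu_j^{2s-1}+\mu_k^{2s-1}\log\frac1\eta\Big),\qquad\mathfrak R_s=\max_k\min(\mathsf b_k,\mathsf v_k).
\]
Theorem~\ref{th:lower} will show that $\mathfrak R_s$ is a minimax lower bound over $\Omega_\phi$.

\begin{cor}\label{cor:minimax}
Let Assumptions~\ref{as:noise} and~\ref{as:grid} hold, with $\eta\le\frac18$ and $\hs=\sigma$. Let $\fr\in\Omega_\phi$ with $\phi$ $D$-doubling, and suppose that
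\begin{equation}\label{eq:large}
25\lm\,\phi(25\lm)^2\le\frac{\sigma^2}{n}\le\frac{\mu_1\phi(\mu_1)^2}{\log(e/\eta)} .
\end{equation}
Let $k=k(s)$ be the largest index with $\mathsf v_k\le\mathsf b_k$, and let $J_k$ be the number of bands met by $\mu_1,\dots,\mu_k$. With probability at least $1-\eta$, for all $s\in[0,\frac12]$,
\[
\|\tilde f-\fr\|_s^2\le C'\Big(\mathfrak R_s+\frac{\sigma^2}{n}\,\mu_k^{2s-1}\log J_k\Big),
\]
where $C'$ depends only on $D$ and $\kappa\phi(\mu_1)/\sigma$. In particular, $\|\tilde f-\fr\|_{L^2}^2\le2C'\mathfrak R_{1/2}$ for every spectrum.
\end{cor}

With the default grid and fixed $\eta$, condition \eqref{eq:large} holds for large $n$ whenever $\phi(t)^2\log(1/t)\to0$ as $t\to0$.

\begin{proof}
The right inequality in \eqref{eq:large} says that $\mathsf v_1\le\mathsf b_1$, so $k$ exists. From $\mathsf v_k\le\mathsf b_k$ we get $\mu_k\phi(\mu_k)^2\ge\sigma^2/n$. The left inequality then gives $\mu_k\ge25\lm$. It also gives $\Delta\le\kappa\phi(\lm)\le\sigma$, so $R_s=0$. Moreover $\Gamma\le\kappa\phi(\mu_1)$.

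Apply Theorem~\ref{th:B} with $\lam=\max(\mu_{k+1},\mu_k/25)$. Every eigenvalue that is at most $24\lam$ is at most $24\mu_{k+1}$. So the first term is at most $24D^{10}\mathsf b_{k+1}$, and it is zero if $\mu_{k+1}=0$. Every eigenvalue above $\lam$ has index at most $k$. So the other two terms are at most $C'(\mathsf v_k+\sigma^2n^{-1}\mu_k^{2s-1}\log J_k)$. By the choice of $k$, both $\mathsf v_k$ and $\mathsf b_{k+1}$ are at most $\mathfrak R_s$. The last claim follows from $\log J_k\le k$.
\end{proof}

\begin{rem}
Three restrictions remain.
\begin{enumerate}
\item The grid stops at order $\kappa^2n^{-1}\log n$. This can be above the endpoint used in \cite{BMM} when $\NN$ is smaller than $\log n$. For fixed $\eta$ and large $n$, it matters only if $\phi(t)^2\log(1/t)\not\to0$.
\item The term $\Gamma$ is harmless when $\kappa\|\fr\|\lesssim\sigma$, and asymptotically for fixed $\fr\in\Hr$. We make no optimality claim when $\sigma$ tends to zero.
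\item For heteroscedastic noise, an upper bound on the conditional variance must be supplied.
\end{enumerate}
\end{rem}

\subsection{Proofs of the main results}
All the probability needed is collected in the following proposition, proved in Appendix~\ref{app:B}.

\begin{prop}\label{prop:prob}
Under Assumptions~\ref{as:noise} and~\ref{as:grid}, the following hold together with probability at least $1-\eta$:
\begin{align}
&\tfrac12(B+\lm)\preceq B_\x+\lm\preceq\tfrac32(B+\lm),\tag{E1}\\
&\sum_{j\in I_a\cup\dots\cup I_b}\xi_j^2\le\frac{27\sigma^2}{n}(d_a+\dots+d_b+L_b)&&(1\le a\le b\le q),\tag{E2}\\
&\sum_{\hm_j\le\lam}\hm_j\xi_j^2\le\frac{9\sigma^2}{n}\Big(\sum_{\hm_j\le\lam}\hm_j+\lam L_{J_\x(\lam)}\Big)&&(\lam\in\Lambda),\tag{E3}\\
&\|\hP_{\le\lam}P_{>4\lam}\fr\|^2\le C\,\frac{\Gamma(\lam)^2L(\lam)}{n\lam}&&(\lam\ge\lm\text{ dyadic}),\tag{E4}\\
&\Tr[P_{\le\lam}B_\x]\le2\Tr[P_{\le\lam}B]+\lam&&(\lam\in\Lambda),\tag{E5}\\
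&\|P_{\le\lm}\fr\|_n^2\le2\|P_{\le\lm}\fr\|_{L^2}^2+\Delta^2L_0/n .\tag{E6}
\end{align}
\end{prop}

We work on this event and assume $\hs\ge\sigma$. By (E1) and the L\"owner--Heinz inequality,
\begin{equation}\label{eq:norms}
2^{-1/2}\|g\|_s\le\|g\|_{s,\lm}\le(3/2)^{1/2}\|(B+\lm)^sg\|\qquad(g\in\Hr).
\end{equation}
By (E1) and the min--max principle, $\hm_j\le\frac32\mu_j+\frac12\lm$ and $\mu_j\le2\hm_j+\lm$. Therefore
\begin{equation}\label{eq:eig}
\hm_j>\lm\ \Longrightarrow\ \mu_j/3<\hm_j<3\mu_j,\qquad\text{and}\qquad J_\x(t)\le5J(t/3)\quad(t\ge\lm).
\end{equation}
In both proofs we use the nondecreasing weights $w_a=\nu_a^{2s-1}$. They satisfy $\hm_j^{2s-1}\le w_a\le2\hm_j^{2s-1}$ for $j\in I_a$.

\begin{proof}[Proof of Theorem~\ref{th:A}]
\emph{Step 1: the conditions \eqref{eq:S}.} The first two follow by comparing terms, using $J_\x(\lam)\le J_\x(2\lam)+1$. For the third, let $\lam'\le\lam$. If $\hm_j>\lam$, then $(\hm_j+\lam')^{2s-2}\le4(\hm_j+\lam)^{2s-2}$. If $\hm_j\le\lam$, then $(\hm_j+\lam')^{2s}\le2\lam^{2s}$. Together with $\lam'^{2s}\le\lam^{2s}$, this gives $S_s(\lam')^2\le4S_s(\lam)^2+2\lam^{2s}S_0(\lam')^2$.

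\emph{Step 2: the error for fixed $\lam\in\Lambda$.} By \eqref{eq:filter}, $(t+\lam)^s|r_\lam(t)|\le2\gamma\lam^s\bar r_\lam(t)$ and $|g_\lam(t)|\le2\gamma/(t+\lam)$. Hence
\begin{equation}\label{eq:fixed}
\|f^\lam-\fr\|_{s,\lam}\le2\gamma\lam^s\A_\x(\lam)+2\gamma\Big(\sum_j\omega_j\xi_j^2\Big)^{1/2},\qquad\omega_j=\frac{\hm_j}{(\hm_j+\lam)^{2-2s}} .
\end{equation}
Let $b=J_\x(\lam)$. For $j\in I_a$ with $a\le b$ we have $\omega_j\le w_a\le8\omega_j$, and also $w_b\le\lam^{2s-1}$. For $\hm_j\le\lam$ we have $\omega_j\le\lam^{2s-2}\hm_j\le4\omega_j$. Apply (E2) and the first inequality of Theorem~\ref{th:block} to the former indices, and (E3) to the latter. This gives $\sum_j\omega_j\xi_j^2\le216\,S_s(\lam)^2$. So the hypothesis of Theorem~\ref{th:balance} holds with $A=\A_\x$ and $C_0=32\gamma$. By \eqref{eq:norms},
\begin{equation}\label{eq:emp}
\|f^{\hat\lam}-\fr\|_s\le C\gamma\min_{\lam\in\Lambda}\big(\lam^s\A_\x(\lam)+S_s(\lam)\big).
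\end{equation}

\emph{Step 3: the variance.} Let $k=\#\{j:\mu_j>\lam\}$. For $j\le k$, (E1) gives $\omega_j\le2(\mu_j+\lam)^{2s-1}\le4\mu_j(\mu_j+\lam)^{2s-2}$. Ky Fan's maximum principle and (E5) give
\[
\sum_{j>k}\hm_j\le\Tr[P_{\le\lam}B_\x]\le2\sum_{j>k}\mu_j+\lam .
\]
Consequently,
\begin{equation}\label{eq:var}
\sum_j\omega_j\le\lam^{2s-1}\big(8\NN_s(\lam)+1\big).
\end{equation}
By \eqref{eq:eig}, $J_\x(\lam)\le5J(\lam)+10$. Thus $S_s(\lam)^2\le C\hs^2\lam^{2s-1}(\NN_s(\lam)+L(\lam))/n$.

\emph{Step 4: the bias.} We compare $\bar r_\lam^2$ with a mixture of cut-offs. For $\nu\in\Lambda$ with $\nu\ge\lam$, define $c_\nu\ge0$ by $\sum_{\nu'\ge\nu}c_{\nu'}=\bar r_\lam(\nu/2)^2$. Then $\sum_\nu c_\nu=1$. The function $h(t)=\sum_\nu c_\nu\mathbf 1_{\{t\le\nu\}}$ satisfies $\bar r_\lam(t)^2\le h(t)\le\bar r_\lam(t/2)^2$ on $[0,\kappa^2]$. Therefore
\[
\A_\x(\lam)^2\le\sum_\nu c_\nu\|\hP_{\le\nu}\fr\|^2\le2\sum_\nu c_\nu\|P_{\le4\nu}\fr\|^2+2\sum_\nu c_\nu\|\hP_{\le\nu}P_{>4\nu}\fr\|^2 .
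\]
The first sum on the right equals $\langle h(B/4)\fr,\fr\rangle$, which is at most $\A(\lam)^2$. For the second we use (E4), whose right side is nonincreasing in its argument. We obtain
\begin{equation}\label{eq:bias}
\A_\x(\lam)^2\le2\A(\lam)^2+C\,\frac{\Gamma(\lam)^2L(\lam)}{n\lam}.
\end{equation}
Inserting Steps 3 and 4 into \eqref{eq:emp} proves the bound with the minimum over $\Lambda$. Rounding a general $\lam$ down to $\Lambda$ increases the bound by at most a numerical factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Write $\fr=f_0+f_1$, where $f_0=P_{>\lm}\fr\in\Hr$ and $f_1=P_{\le\lm}\fr$.

\emph{Step 1: part of $f_1$ is treated as noise.} We split the vector $(f_1(x_l))_l$ as $u+u'$. If $\Delta>\hs$, take $u'=0$. Otherwise (E6) allows us to choose two multiples of this vector with $\|u\|_n^2\le2\|f_1\|_{L^2}^2$ and $\|u'\|_n^2\le\hs^2L_0/n$. In both cases, since $L_0\le\ell$,
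\begin{equation}\label{eq:u}
U:=\lm^{2s-1}\|u\|_n^2\le2\|f_1\|_s^2+R_s .
\end{equation}
Now $Z_j=\theta_j+\xi_j'$, where
\[
\theta_j=\sqrt{\hm_j}\,\langle f_0,\hat e_j\rangle+\langle u,v_j\rangle_n,\qquad\xi_j'=\xi_j+\langle u',v_j\rangle_n .
\]
By (E2) and $(\sqrt{27}+1)^2\le40$, the noise $\xi'$ satisfies the hypothesis of Theorem~\ref{th:block}.

\emph{Step 2: the bound in the empirical norm.} Fix $\lam\ge\lm$. Let $t$ be the dyadic number in $[3\lam,6\lam)$, and let $b=J_\x(t)$. For $\hm_j>\lm$, the coefficient of $\tilde f-f_0$ on $\hat e_j$ is $\hm_j^{-1/2}(\hat\theta_j-\theta_j+\langle u,v_j\rangle_n)$. Moreover $\hP_{\le\lm}\tilde f=0$ and $w_a\le\lm^{2s-1}$. Hence
\begin{gather*}
\|\tilde f-f_0\|_{s,\lm}^2\le4\sum_aw_a|\hat\theta^a-\theta^a|^2+4U+\|\hP_{\le\lm}f_0\|_{s,\lm}^2,\\
\sum_{a>b}w_a|\theta^a|^2\le4\|\hP_{\le t}f_0\|_{s,\lm}^2+2U .
\end{gather*}
Theorem~\ref{th:block} then gives
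\begin{equation}\label{eq:B}
\|\tilde f-f_0\|_{s,\lm}^2\le C\big(W+U+\|\hP_{\le t}f_0\|_{s,\lm}^2\big).
\end{equation}

\emph{Step 3: population quantities.} By \eqref{eq:eig}, $\hm_j>t$ implies $\mu_j>\lam$, and $b\le5J(\lam)$. So
\[
W\le\frac{C\hs^2}{n}\Big(\sum_{\mu_j>\lam}\mu_j^{2s-1}+\lam^{2s-1}L(\lam)\Big).
\]
Next write $f_0=P_{>4t}\fr+f_2$, where $f_2$ is the spectral part of $\fr$ in $(\lm,4t]$. By \eqref{eq:norms}, $\|f_2\|_{s,\lm}\le\sqrt3\,\|f_2\|_s$. Together with (E4), this gives
\[
\|\hP_{\le t}f_0\|_{s,\lm}\le(2t)^s\|\hP_{\le t}P_{>4t}\fr\|+\sqrt3\,\|f_2\|_s\le C\lam^s\,\Gamma(\lam)\sqrt{\frac{L(\lam)}{n\lam}}+\sqrt3\,\|f_2\|_s .
\]
Both $\|f_1\|_s$ and $\|f_2\|_s$ are at most $\|P_{\le24\lam}\fr\|_s$. Insert these bounds and \eqref{eq:u} into \eqref{eq:B}. The theorem follows from $\|\tilde f-\fr\|_s\le\sqrt2\,\|\tilde f-f_0\|_{s,\lm}+\|f_1\|_s$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

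In this section the noise is $N(0,\sigma^2)$ and independent of $X$. We write $\PP_f$ for the law of the sample when $\fr=f$. The Kullback--Leibler divergence between $\PP_f$ and $\PP_g$ is $n\|f-g\|_{L^2}^2/(2\sigma^2)$. The proof of the next theorem adapts standard testing arguments \cite[Ch.~2]{T09}.

\begin{theo}\label{th:lower}
Fix any bounded kernel, any $\rho_X$ and any $s\in[0,\frac12]$. Let $\hat f$ be any estimator, possibly depending on $\rho_X$, $\sigma$, $s$ and $\eta$.
\begin{enumerate}
\item If $\eta\le\frac18$, then for each index function $\phi$ there is $f\in\Omega_\phi$ with
\[
\PP_f\big(\|\hat f-f\|_s^2\ge\mathfrak R_s/64\big)>\eta .
\]
\item Let $0<\eta\le1$, and let $\mathcal J$ be a finite set of indices of positive eigenvalues with $|\mathcal J|\ge16\eta$. Put
\[
f_j=\sigma\sqrt{\frac{\log(|\mathcal J|/\eta)}{8n\mu_j}}\;e_j\qquad(j\in\mathcal J).
\]
Suppose that $\PP_0(\|\hat f\|_s>\frac12\min_j\|f_j\|_s)\le\eta$, which is no restriction if $\eta=1$. Then, for at least half of the $j\in\mathcal J$,
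\[
\PP_{f_j}\Big(\|\hat f-f_j\|_s^2\ge\frac{\sigma^2}{32n}\,\mu_j^{2s-1}\log\frac{|\mathcal J|}{\eta}\Big)\ge\frac12 .
\]
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $k$ attain $\mathfrak R_s$, and put $\alpha=\min(1,\mathsf b_k/\mathsf v_k)$, so that $\alpha\mathsf v_k=\mathfrak R_s$. Write $\mathsf v_k=\mathsf v'+\mathsf v''$, where $\mathsf v''$ is the term containing $\log(1/\eta)$. Any $f$ in the span of $e_1,\dots,e_k$ with $\|f\|_s^2\le\mathsf b_k$ belongs to $\Omega_\phi$.

First consider $f=\sum_{j\le k}\pm\delta_je_j$ with $\delta_j^2=\alpha\sigma^2/(4n\mu_j)$. Changing one sign gives divergence at most $\frac12$. By Pinsker's inequality, each sign is estimated wrongly with average probability at least $\frac14$. Let $H$ be the sum of $\mu_j^{2s}\delta_j^2$ over the $j$ for which the coefficient of $\hat f$ has the wrong sign. Then $H\le\|\hat f-f\|_s^2$ and $H\le\alpha\mathsf v'/4$. For some choice of signs $\E H\ge\alpha\mathsf v'/16$, and hence $\PP_f(H\ge\alpha\mathsf v'/32)\ge\frac17>\eta$.

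Next consider $f=\pm\delta e_k$ with $\mu_k^{2s}\delta^2=\alpha\mathsf v''/8$. The divergence is at most $\frac14\log(1/\eta)$. By the Bretagnolle--Huber inequality, one of the two signs is missed with probability at least $\frac14\eta^{1/4}>\eta$. The squared error is then at least $\alpha\mathsf v''/8$. Since $\max(\mathsf v',\mathsf v'')\ge\mathsf v_k/2$, part (1) follows.

(2) Put $z=\log(|\mathcal J|/\eta)\ge4\log2$ and $E_j=\{\|\hat f-f_j\|_s<\frac12\|f_j\|_s\}$. The $f_j$ are orthogonal, so these events are disjoint. Each of them implies $\|\hat f\|_s>\frac12\min_i\|f_i\|_s$. Thus $\sum_j\PP_0(E_j)\le\eta$, and $\PP_0(E_j)\le2e^{-z}$ for at least half of the indices. The divergence of $\PP_{f_j}$ from $\PP_0$ is $z/16$. For these indices, the data processing inequality gives
\[
\PP_{f_j}(E_j)\le\frac{z/16+\log2}{z-\log2}\le\frac12 .\qedhere
\]
\end{proof}

Part (2) shows that the term $L(\lam)$ in Theorem~\ref{th:B} is needed. Let $s<\frac12$, and suppose that a large number $J$ of bands above $25\lm$ are occupied. Choose one index from each of the lowest $\lceil J/2\rceil$ of them. An estimator with an oracle inequality satisfies the hypothesis at $f=0$, because $\mu_j^{2s-1}/\kappa^{4s-2}$ is exponentially large in $J$. For the target $f_j$ and $\lam=\mu_j/25$, the approximation term and $R_s$ vanish, and $\Gamma\le\sigma$. So the stochastic terms must be at least of order $\sigma^2n^{-1}\lam^{2s-1}\log(J/\eta)$ for at least a quarter of the occupied bands.

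\begin{cor}
Let $\mu_j\asymp\vartheta^j$ with $0<\vartheta<1$. Fix $s<\frac12$, $\eta\le\frac18$ and $0<r_1<r_2$. Over the classes $\Omega_{t^r}$, $r\in[r_1,r_2]$, the optimal adaptive rate at confidence $1-\eta$ is
\[
\Big(\frac{\log\log n}{n}\Big)^{\frac{r+s}{2r+1}} .
\]
It is attained by $\tilde f$, and by $f^{\hat\lam}$ if $\chi(t)/t^{r_2}$ is nondecreasing. No estimator attains a rate of smaller order uniformly in $r$. If $r$ is known, the minimax rate is $n^{-(r+s)/(2r+1)}$.
\end{cor}

\begin{proof}
Here $\NN_s(\lam)=O(1)$ and $L(\lam)=O(\log\log(1/\lam))$. The upper bounds follow from Theorems~\ref{th:A} and~\ref{th:B} with $\lam^{2r+1}=n^{-1}\log\log n$.

For the lower bound, fix $r_1<r'<r''<r_2$. Let $\mathcal J$ consist of the $j$ with $n^{-1/(2r'+1)}\le\mu_j\le n^{-1/(2r''+1)}$, so that $|\mathcal J|\asymp\log n$. Apply Theorem~\ref{th:lower}(2) with $\eta=1$. For large $n$, each $f_j$ equals $B^re_j$ for the $r\in[r_1,r_2]$ defined by $\mu_j^{2r+1}=\sigma^2\log|\mathcal J|/(8n)$. Then $\|f_j\|_s=\mu_j^{r+s}$ has the stated order.

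If $r$ is known, the lower bound is Theorem~\ref{th:lower}(1). For the upper bound, use spectral cut-off with $\lam\in\Lambda$, $\lam\asymp n^{-1/(2r+1)}$. Bound the noise term in \eqref{eq:fixed} by Markov's inequality conditionally on the design. Then use \eqref{eq:var} and \eqref{eq:bias}, noting that $\Gamma(\lam)^2=O(\lam^{2r\wedge1})$ and hence $\Gamma(\lam)^2L(\lam)\to0$.
\end{proof}

Finally, we show that Theorem~\ref{th:B} cannot hold for any estimator of the form $f^{\hat\lam}$.

\begin{prop}\label{prop:no}
Let $\rho_X(\{j\})=2^{-j}$ for $j\ge1$, $K(i,j)=\mathbf 1_{\{i=j\}}$ and $\sigma=1$. Put $k=\lfloor\frac12\log_2n\rfloor$ and $\fr=\theta e_k$, where $\theta^2=\sqrt k\,2^k/n$. Fix a regularization satisfying \eqref{eq:filter}. With probability tending to one, every $\lam\in(0,\kappa^2]$ satisfies
\[
\|f^\lam-\fr\|_0^2\ge\theta^2/4\qquad\text{or}\qquad\|f^\lam-\fr\|_{1/2}^2\ge k/(32n).
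\]
For fixed $\eta$, the default grid and $\hs=1$, the corresponding bounds of Theorem~\ref{th:B} are $o(\theta^2)$ and $o(k/n)$.
\end{prop}

\begin{proof}
Here $e_j=\mathbf 1_{\{j\}}$ and $\mu_j=2^{-j}$. Let $p_j$ be the frequency of $j$ in the sample, and let $\bar y_j$ be the mean response at $j$. Then $f^\lam(j)=p_jg_\lam(p_j)\bar y_j$. With probability tending to one,
\[
\tfrac12\le2^jp_j\le2\quad(j\le k),\qquad|\bar y_k|\le2\theta,\qquad\sum_{j\le k/2}np_j\bar y_j^2\ge k/4 .
\]
Suppose that $\|f^\lam-\fr\|_0<\theta/2$. Then $|p_kg_\lam(p_k)|\ge\frac14$, so $\lam\le8\gamma2^{-k}$. For large $k$ and $j\le k/2$, it follows that $|r_\lam(p_j)|\le\gamma\sqrt{\lam/p_j}\le\frac12$. Hence
\[
\|f^\lam-\fr\|_{1/2}^2\ge\frac14\sum_{j\le k/2}2^{-j}\bar y_j^2\ge\frac{k}{32n}.
\]
In Theorem~\ref{th:B}, the choice $\lam=2^{-k}/25$ gives $O(2^k\log k/n)$ for $s=0$. The choice $\lam=1$ gives $O(\sqrt k/n)$ for $s=\frac12$.
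\end{proof}

\appendix

\section{Probabilistic estimates}

We use three known inequalities.

\smallskip\noindent
(T) Let $X_l$ be independent centred elements of a separable Hilbert space, with $\|X_l\|\le U$. Put $V=\sum_l\E\|X_l\|^2$ and $V_0=\sup_{\|g\|\le1}\sum_l\E\langle g,X_l\rangle^2\le V$. Then
\[
\PP\Big(\Big\|\sum_lX_l\Big\|>2\sqrt V+\sqrt{2V_0t}+4Ut\Big)\le e^{-t}.
\]
This follows from Talagrand's inequality in the form of Klein and Rio \cite[Thm.~1.1]{KR}. That form states that $F=\|\sum_lX_l\|$ satisfies $\PP(F\ge\E F+z)\le\exp(-z^2/(2V_0+4U\E F+3Uz))$.

\smallskip\noindent
(M) Let $X_l$ be independent centred symmetric matrices, with $\|X_l\|\le U$ and $\sum_l\E X_l^2\preceq V$. By \cite[Thm.~7.7.1]{Tro}, for $t\ge\|V\|^{1/2}+U/3$,
\[
\PP\Big(\Big\|\sum_lX_l\Big\|\ge t\Big)\le8\,\frac{\Tr V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+Ut/3}\Big).
\]

\noindent
(C) If $W_l$ are i.i.d.\ with values in $[0,U]$, then $\PP(n^{-1}\sum_lW_l>2\E W_1+Ut/n)\le e^{-t}$. This is Chernoff's bound with $\E e^{W_1/U}\le e^{2\E W_1/U}$.

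\smallskip
The first lemma is an inequality of Fuk--Nagaev type.

\begin{lem}\label{lem:noise}
Let $\eps_l$ be independent and centred, with $\E\eps_l^2\le\sigma^2$ and $\E|\eps_l|^p\le\sigma^2M^{p-2}$. Let $a_l$ be fixed vectors with $\sum_la_la_l^\top\preceq I$, $\sum_l|a_l|^2\le d$ and $|a_l|^2\le1/h$. For $t\ge1$,
\[
\PP\Big(\Big|\sum_la_l\eps_l\Big|^2>9\sigma^2(d+t)\Big)\le e^{-t}+(32t)^2\omega,\qquad\omega=\Big(\frac{32Mt}{\sigma\sqrt{h(d+t)}}\Big)^{p-2}.
\]
\end{lem}

\begin{proof}
We may assume $(32t)^2\omega\le1$. Put $R=\sigma\sqrt{d+t}$, $\tau=R/(32t)$ and $G_l=\{|a_l\eps_l|>\tau\}$. Then
\[
Q:=\sum_l\E\big[|a_l\eps_l|^2\mathbf 1_{G_l}\big]\le d\sigma^2\Big(\frac{M}{\tau\sqrt h}\Big)^{p-2}\le R^2\omega .
\]
So $\PP(\bigcup_lG_l)\le Q/\tau^2\le(32t)^2\omega$. The sum of the truncated variables $a_l\eps_l\mathbf 1_{G_l^c}$ has mean of norm at most $Q/\tau\le R/32$. Apply (T) to their centred versions, with $U=2\tau$, $V\le\sigma^2d$ and $V_0\le\sigma^2$. With probability at least $1-e^{-t}$, their sum has norm at most $(\sqrt6+\frac14)R$. Finally, $\sqrt6+\frac14+\frac1{32}<3$.
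\end{proof}

The second lemma bounds the leakage from large eigenvalues of $B$ into small eigenvalues of $B_\x$. It takes the place of the regularity assumptions on $\phi$. The series in its proof is the classical solution of Sylvester's equation \cite[Sec.~VII.2]{Bha}.

\begin{lem}\label{lem:leak}
Let $\nu>0$, let $g=P_{>\nu}g$ be fixed, and let $1\le t\le n\nu/\kappa^2$. With probability at least $1-e^{-t}$,
\[
\|\hP_{\le\nu/4}\,g\|\le C\kappa\,\|B^{-1/2}g\|\sqrt{t/n}.
\]
\end{lem}

\begin{proof}
Write $\hP=\hP_{\le\nu/4}$ and $u_k=(\nu/2)^kB^{-k-1}g$. Iterate the identity
\[
\hP g=\hP(B-B_\x)B^{-1}g+B_\x\hP B^{-1}g .
\]
The remainder after $k$ steps has norm at most $4^{-k}\|g\|$. Thus $\hP g=\sum_{k\ge0}B_\x^k\hP(B-B_\x)B^{-k-1}g$, and
\[
\|\hP g\|\le\sum_k2^{-k}\|(B-B_\x)u_k\|\le2\Big(\sum_k\|(B-B_\x)u_k\|^2\Big)^{1/2}.
\]
The last square root is the norm of $n^{-1}\sum_lF(x_l)-\E F(X)$, where $F(x)=(u_k(x)K_x)_{k\ge0}\in\ell^2(\Hr)$.

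Put $G=\|B^{-1/2}g\|$. Then $\|B^{1/2}u_k\|\le2^{-k}G$ and $\|u_k\|\le2^{-k}G/\sqrt\nu$. Hence $\E\|F(X)\|^2\le2\kappa^2G^2$ and $\|F(x)\|\le2\kappa^2G/\sqrt\nu$. Now apply (T), using $\kappa^2t/(n\sqrt\nu)\le\kappa\sqrt{t/n}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:prob}}\label{app:B}

We use $\sum_{b\ge0}e^{-L_b}\le\eta/8$ and $\sum_{b\ge1}e^{-L_b}\le\eta/16$. All band counts that occur are at most $m$, so $L_b\le L_m\le\ell$.

\emph{Estimate (E1).} Let $\zeta_l$ be the projection of $(B+\lm)^{-1/2}K_{x_l}$ onto the span of $e_1,\dots,e_N$. Put $X_l=(\zeta_l\otimes\zeta_l-\E\,\zeta_l\otimes\zeta_l)/n$. Then $\|X_l\|\le1/\ell$ and
\[
\sum_l\E X_l^2\preceq\ell^{-1}\operatorname{diag}\big(\mu_j/(\mu_j+\lm)\big).
\]
Raise the first diagonal entry to $1/\ell$. The resulting matrix $V$ has $\|V\|=1/\ell$ and $\Tr V/\|V\|\le2n$. By (M) with $t=\frac12$, the failure probability is at most $16ne^{-3\ell/28}\le\eta/16$, for every $N$. Let $N\to\infty$.

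\emph{Estimates (E2) and (E3).} We condition on the design and use $\sum_j\hat e_j(x_l)^2\le\kappa^2$.

For $1\le b\le q$ and $i\ge0$, let $I$ consist of the last $2^i$ indices of $I_1\cup\dots\cup I_b$, or of all of them if there are fewer. Apply Lemma~\ref{lem:noise} with
\[
a_l=n^{-1/2}(v_j(l))_{j\in I},\qquad d=2^i,\qquad t=L_b+i,\qquad h=n\nu_b/\kappa^2 .
\]
Outside its exceptional event, $\sum_{j\in I}\xi_j^2\le9\sigma^2(2^i+i+L_b)/n$. Given $a\le b$, take the least $i$ with $2^i\ge d_a+\dots+d_b$. Then $2^i+i\le3(d_a+\dots+d_b)$, which gives (E2).

For $0\le b\le q$, let $\nu$ be the least element of $\Lambda$ with $J_\x(\nu)=b$. Apply Lemma~\ref{lem:noise} with
\[
a_l=(n\nu)^{-1/2}(\hat e_j(x_l))_{0<\hm_j\le\nu},\qquad d=\sum_{\hm_j\le\nu}\hm_j/\nu,\qquad t=L_b,\qquad h=n\nu/\kappa^2 .
\]
This gives (E3) at $\nu$. It also gives (E3) at every $\lam\in\Lambda$ with $J_\x(\lam)=b$, since $(\nu,\lam]$ then contains no empirical eigenvalue.

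The terms $e^{-t}$ of the two families sum to at most $\eta/4$. Within each family, $h=2^k\ell$, where $k\ge0$ takes distinct values for distinct $b$. Also $t\le L_m(1+i)$ and $t/\sqrt{d+t}\le3L_m2^{-i/4}$, with $i=0$ for the second family. So the terms $(32t)^2\omega$ sum to at most
\[
c_p'\,L_m^2\Big(\frac{96ML_m}{\sigma\sqrt\ell}\Big)^{p-2},\qquad c_p'=2^{11}\sum_{k,i\ge0}(1+i)^2\,2^{-(p-2)(k/2+i/4)} .
\]
This is at most $\eta/4$ by Assumption~\ref{as:grid}, with $c_p=96^2(4c_p')^{2/(p-2)}$.

\emph{Estimate (E4).} For dyadic $\lam$, the function $P_{>4\lam}\fr$ depends only on $b=J(4\lam)$, and it is zero if $b=0$. For $b\ge1$, let $\nu\ge4\lam$ be the lower end of the $b$-th band occupied by the $\mu_j$. Apply Lemma~\ref{lem:leak} once for each such $b$, with $g=P_{>\nu}\fr=P_{>4\lam}\fr$ and $t=L_b\le L(\lam)$. The total failure probability is at most $\eta/16$. It remains to note that $\|\hP_{\le\lam}g\|\le\|\hP_{\le\nu/4}g\|$ and
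\[
\kappa^2\|B^{-1/2}g\|^2=\kappa^2\|\bar B^{-1}g\|_{L^2}^2\le2\Gamma(\lam)^2/\lam .
\]

\emph{Estimates (E5) and (E6).} For $\lam\in\Lambda$, the projection $P_{\le\lam}$ depends only on $b=J(\lam)$. Apply (C) once for each $b$, with $W_l=\|P_{\le\lam}K_{x_l}\|^2\le\kappa^2$ and $t=L_b$. Since $\kappa^2L_b/n\le\lm$, this gives (E5) with failure probability at most $\eta/8$. Applying (C) with $W_l=(P_{\le\lm}\fr)(x_l)^2$ and $t=L_0$ gives (E6) with failure probability at most $\eta/16$.

The failure probabilities add up to at most $13\eta/16$. \qed

\end{document}
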